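\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\U}{\mathrm U}
\newcommand{\Sr}{\mathrm S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
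\DeclareMathOperator{\End}{End}

\title{\Large\bf Representations of Olshanski's Yangian-type algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The centralizer construction attaches a Yangian-type algebra $Y_d(\Om)$ to an
associative algebra $\Om$; the Yangian of $\gl_d$ is the case $\Om=\CC$. For
finite-dimensional unital $\Om$ we determine the Cartan quotient of $Y_d(\Om)$,
answering a question of Olshanski, and classify the finite-dimensional
irreducible representations by their highest weights. Explicit binomial
identities take the place of Drinfeld polynomials. Under a condition on the last
component of the highest weight, which is vacuous for $\Om=\CC$, we solve these
identities by means of a Schur--Weyl equivalence.
\end{abstract}

\section{Introduction}

Drinfeld's classification \cite{d:nr} of finite-dimensional irreducible
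representations of Yangians, which builds on the rank one results of Tarasov
\cite{t:im}, has the following form for $\gl_d$; see \cite[Ch.~3]{m:yc}. Such a
representation is determined by a character of a commutative Cartan quotient of
the Yangian, that is, by $d$ formal series. The characters that occur are those
for which the ratios of neighbouring series are of the form $P(u+1)/P(u)$ with
$P$ a polynomial. Up to a twist by a scalar series, the representations come from
degenerate affine Hecke algebras through the Drinfeld functor \cite{d:da},
\cite{a:df}.

Olshanski \cite{o:cc} applied the centralizer construction to $L$ copies of
$\gl_N$ and obtained algebras $Y_{d,L}$, of which $Y_{d,1}$ is the Yangian. They
deform the enveloping algebra of $\gl_d$ over the path algebra of the complete
quiver with loops on $L$ vertices. A generalization $Y_d(\Om)$, with
$Y_{d,L}=Y_d(\CC^L)$, was announced by Olshanski and Safonkin \cite{os:ry}. These
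papers concern the structure of the algebras. One of the open problems in
\cite[Sec.~8]{o:cc} asks for the structure of the Cartan quotient for
$L\geqslant2$, with a view to representation theory. We know of no earlier
classification results for $\Om\ne\CC$.

We determine this quotient and extend the highest weight classification to all
finite-dimensional unital $\Om$. Two features of the Yangian are lost: the Cartan
quotient is not commutative, and the standard coproduct does not deform
(Remark~\ref{rem:nocop}). In particular, finite-dimensionality cannot be proved by
taking tensor products of fundamental representations. We deduce it from the
Nagata--Higman theorem instead. Some ingredients have counterparts for undeformed
Lie algebras. Identities for highest weight spaces over noncommutative
coordinates go back to Seligman; see \cite{mns:ir}. Zelmanov's nil theorem is
applied to Weyl modules over Jordan algebras in \cite{lm:ja}. Our construction of
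the Drinfeld functor follows the use of Howe duality in \cite{a:df} and
\cite{kn:ym}.

To state the result, let $\one$ be the unit of $\Om$ and let $F$ be the tensor
algebra of the vector space $\Om$, with unit $\emp$. For linear maps $f,g$ from $F$
to an algebra, write $f\star g$ for the map $u\ot v\mapsto f(u)g(v)$, and similarly
for more factors. The algebra $Y_d=Y_d(\Om)$ is generated by the values of linear
maps $t_{ij}\colon F\to Y_d$, $1\leqslant i,j\leqslant d$, subject to
$t_{ij}(\emp)=\de_{ij}$ and
\begin{equation}\label{rel}
t_{ij}\star t_{kl}=(t_{kl}\star t_{ij})\,\al+(t_{kj}\star t_{il})\,\be .
\end{equation}
Here $\al$ and $\be$ are the operators on $F\ot F$ given by the straightening rule
\eqref{str} below. Applying $\al+\be$ to adjacent factors defines an action of the
symmetric group $\Sym_m$ on $F^{\ot m}$, and we denote its space of invariants by
$F^{(m)}$.

Let $Y_d^0$ be the centralizer of $t_{11}(\one),\dots,t_{dd}(\one)$, and let $I$ be
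the left ideal of $Y_d$ generated by the $t_{ij}(w)$ with $i<j$. The {\em Cartan
quotient} is $B_d=Y_d^0/(Y_d^0\cap I)$, and $\la_i(w)$ denotes the image of
$t_{ii}(w)$ in it. Each finite-dimensional simple $B_d$-module $M$ is the highest
weight space of a unique irreducible $Y_d$-module $L(M)$. Finally, let $Z$ be the
quotient of $Y_1$ by the relation $(t_{11}\star t_{11})\be=0$. In
Section~\ref{sec:df} we identify $Z$ with an algebra of stable invariants, and we
define Hecke-type algebras $H_n$ and functors $\Phi_d$ from $Z\ot H_n$-modules to
$Y_d$-modules.

\begin{mthm}
Let $\Om$ be a finite-dimensional unital algebra over $\CC$ and let $d\geqslant2$.

{\rm(i)} The algebra $B_d$ is generated by the $\la_i(w)$, with the defining
relations $\la_i(\emp)=1$ and
\begin{equation}\label{brel}
\la_i\star\la_i=(\la_i\star\la_i)(\al+\be),\qquad
\la_i\star\la_j=(\la_j\star\la_i)\,\al\quad\text{for}\quad i<j.
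\end{equation}
Each $\la_i(F)$ generates a copy of $Y_1$, and multiplication of these copies is a
linear isomorphism $Y_1^{\ot d}\to B_d$.

{\rm(ii)} Every finite-dimensional irreducible $Y_d$-module is isomorphic to $L(M)$
for a unique finite-dimensional simple $B_d$-module $M$. The module $L(M)$ is
finite-dimensional if and only if, for each $i<d$, the scalar
$m_i=\la_i(\one)-\la_{i+1}(\one)+1$ is a positive integer and, for $m=m_i$,
\begin{equation}\label{binom}
\sum_{k=0}^{m}(-1)^k\binom mk
\big(\la_{i+1}^{\star k}\star\la_i^{\star(m-k)}\big)(\vp)\,M=0
\qquad\text{for all}\quad\vp\in F^{(m)}.
\end{equation}

{\rm(iii)} The finite-dimensional modules $L(M)$ such that $(\la_d\star\la_d)\be$
vanishes on $M$ are precisely the modules $\Phi_d(K\ot Q)$, where $K$ is a
finite-dimensional simple $Z$-module, $n\geqslant0$, and $Q$ is a finite-dimensional
simple $H_n$-module with $\big((\CC^{d-1})^{\ot n}\ot Q\big)^{\Sym_n}\ne0$. These
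modules are pairwise non-isomorphic. The condition on $\la_d$ holds automatically
if $m_{d-1}=1$ or if $\Om=\CC$.
\end{mthm}

For $\Om=\CC$ the module $K$ is the scalar series and $H_n$ is the degenerate affine
Hecke algebra, so (iii) is the classical description. For $\Om=\CC^L$ the algebra
$H_1$ is the path algebra mentioned above. Thus all simple representations of that
quiver appear among the parameters, and for $L\geqslant2$ one cannot expect a
parametrization by polynomials. Part (ii) covers all finite-dimensional
irreducible modules, but we solve \eqref{binom} in terms of $H_n$ only under the
condition in (iii).

\section{Definitions and preliminaries}

The space $F$ is spanned by {\em words} $w=(a_1,\dots,a_k)$ with $a_p\in\Om$, of
length $|w|=k$. We fix a basis of $\Om$, which gives a basis of words. Let $R$ be the
span of the nonempty words with the product
\[
(a_1,\dots,a_k)\circ(b_1,\dots,b_l)=(a_1,\dots,a_{k-1},a_kb_1,b_2,\dots,b_l),
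\]
graded by $\deg w=|w|-1$. It is the free product of $\Om$ and $\CC[y]$, where
$y=(\one,\one)$. If $R_+$ is the ideal of positive degree, then $R_+^k$ is the span of
the components of degree at least $k$, and so has finite codimension.

The Lie algebra $\g_N=\gl_N(\Om)$ has the relations
$[E_{ij}(a),E_{kl}(b)]=\de_{kj}E_{il}(ab)-\de_{il}E_{kj}(ba)$. Put
\[
X(a)=\sum_{i,j}e_{ij}\ot E_{ij}(a)\in\End\CC^N\ot\U(\g_N),\qquad
X(w)=X(a_1)\cdots X(a_k).
\]
Subscripts indicate copies of $\End\CC^N$, and $P_\si$ is the operator permuting the
factors of $(\CC^N)^{\ot m}$. For $\vp=u_1\ot\dots\ot u_m\in F^{\ot m}$ set
$X(\vp)=X_1(u_1)\cdots X_m(u_m)$. With $P=P_{(12)}$ we have
\[
[X_2(a),X_1(b)]=\big(X_2(ab)-X_1(ba)\big)P,\qquad PX_1(a)=X_2(a)P.
\]
Use these relations to move $P$ to the right and the factors $X_1$ to the left. Each
commutator has one letter fewer, so the process terminates and gives
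\begin{equation}\label{str}
X_2(w)X_1(w')=X\big(\al(w\ot w')\big)+X\big(\be(w\ot w')\big)P
\end{equation}
with operators $\al,\be$ independent of $N$. This is a form of Olshanski's stability
lemma \cite[Sec.~7]{o:cc}. Let $w,w'$ be nonempty and $l=|w|+|w'|$. Then
$\al(w\ot w')-w'\ot w$ involves only terms of total length at most $l-2$, and
$\be(w\ot w')$ only terms of total length at most $l-1$. The term $\emp\ot\emp$ never
occurs. The terms of length $l-1$ having an empty factor add up to
$\emp\ot(w\circ w')-(w'\circ w)\ot\emp$.

Symbols of elements of $\U(\g_N)$ are polynomial functions on the space of linear
maps $x\colon\Om\to\End\CC^N$. The symbol of $X(w)$ is $x(w)=x(a_1)\cdots x(a_k)$.

\begin{lem}\label{lem:ind}
Fix $k,d,m$ and let $N$ be sufficiently large.

{\rm(a)} As $x$ varies, the upper left $d\times d$ corners of the $x(w)$, for the
nonempty basis words of length at most $k$, take arbitrary independent values.

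{\rm(b)} The elements $X(u_1\ot\dots\ot u_m)P_\si$, where $\si\in\Sym_m$ and the $u_p$
are basis words of length at most $k$, are linearly independent.
\end{lem}

\begin{proof}
Let $\bar F$ be the quotient of $F$ by the words longer than $k$. Letters act on it by
left concatenation. For (a), prescribe matrices $\rho(w)$ with $\rho(\emp)=1$, and let
$x$ act on $\bar F\ot\CC^d$. Choose a basis consisting of the $\emp\ot e_i$ followed by
a basis of the kernel of the map $w\ot v\mapsto\rho(w)v$. The corner of $x(w)$ is then
$\rho(w)$. For (b), let $x$ act on $\bar F^{\oplus m}$ and apply the symbols to the
tensor product of the empty words in the $m$ summands. The resulting vectors are
independent. In both cases extend $x$ by zero to $\CC^N$.
\end{proof}

By (b), $\al$ and $\be$ are uniquely determined. Moreover, if
$e=\frac1{m!}\sum_\si P_\si$, then $\vp$ is determined by $X(\vp)e$ for large $N$.
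Relation \eqref{str} gives $P_{(p,p+1)}X(\vp)e=X\big((\al+\be)_{p,p+1}\vp\big)e$. So the
operators $(\al+\be)_{p,p+1}$ define an action of $\Sym_m$ on $F^{\ot m}$, and
\begin{equation}\label{aver}
eX(\vp)e=X(\bar\vp)e,
\end{equation}
where $\bar\vp\in F^{(m)}$ is the average of $\vp$ under this action.

We define $Y_d$ as the subalgebra of $\prod_{N\geqslant d}\U(\g_N)$ generated by the
sequences of matrix entries $t_{ij}(w)=(X(w)_{ij})_N$ with $i,j\leqslant d$. Taking
entries in \eqref{str} gives \eqref{rel}. Hence the generators commute modulo
monomials of smaller total length. Together with Lemma~\ref{lem:ind}(a), this
yields the Poincar\'e--Birkhoff--Witt (PBW) theorem: for any ordering, the ordered
monomials in the $t_{ij}(w)$, with $w$ a nonempty basis word, form a basis of $Y_d$.
So the relations \eqref{rel} are defining, and $Y_d\subset Y_{d+1}$. For $\Om=\CC^L$
this is the presentation of $Y_{d,L}$ obtained in \cite[Sec.~7]{o:cc}.

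The {\em loop filtration} is defined by $\deg t_{ij}(w)=|w|-1$. The description of
$\al$ and $\be$ above shows that
\[
[t_{ij}(w),t_{kl}(w')]\equiv\de_{kj}t_{il}(w\circ w')-\de_{il}t_{kj}(w'\circ w)
\]
modulo lower degree. Thus $\gr Y_d\cong\U(\gl_d(R))$; cf.\ \cite{o:cc}, \cite{os:ry}.
We write $E_{ij}(r)$ for the generators of $\gl_d(R)$. Since
\begin{equation}\label{cov}
[t_{ij}(\one),t_{kl}(w)]=\de_{kj}t_{il}(w)-\de_{il}t_{kj}(w),
\end{equation}
the $t_{ij}(\one)$ span a copy of $\gl_d$, and $Y_d$ is graded by its root lattice.

\begin{remark}\label{rem:nocop}
Let $\Om=\CC^L$ with $L,d\geqslant2$. Then no homomorphism $Y_d\to Y_d\ot Y_d$
preserves the loop filtration and induces the standard coproduct of
$\U(\gl_d(R))$. To see this, take distinct minimal idempotents $p,q$ and put
\[
b(a,a')=t_{12}(a,a')-\sum_{k\leqslant d}t_{1k}(a)t_{k2}(a')
=\sum_{k>d}E_{1k}(a)E_{k2}(a').
\]
A direct calculation gives
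\[
[b(p,q),b(q,p)]=t_{12}(p)\,b(q,q)-b(p,p)\,t_{12}(q).
\]
Under such a homomorphism the $t_{ij}(a)$ would be primitive, and $b(p,q)$, $b(q,p)$
would be primitive modulo $\U(\gl_d(\Om))^{\ot2}$. The element $\sum_it_{ii}(p)$ is
central in $\U(\gl_d(\Om))$, while its adjoint action on $b(p,q)$ and $b(q,p)$ has
eigenvalues $\pm1$. So both would be primitive, as would their commutator. But the
image of the right hand side in $\U(\gl_d(R))$ is quadratic.
\end{remark}

\section{Highest weight representations}

Call $t_{ij}(w)$ {\em lowering}, {\em diagonal} or {\em raising} if $i>j$, $i=j$ or
$i<j$, and order PBW monomials in this way from left to right. Then $I$ contains every
element whose weight has positive height, and it is generated by such elements.
Hence $IY_d^0\subset I$. So $Y_d^0\cap I$ is a two-sided ideal of $Y_d^0$, and $Y_d/I$
is a $(Y_d,B_d)$-bimodule.

\begin{prop}\label{prop:cartan}
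The ordered monomials in the $\la_i(w)$, with $w$ a nonempty basis word, form a basis
of $B_d$, and the relations \eqref{brel} are defining.
\end{prop}

\begin{proof}
The first relation is a case of \eqref{rel}. For $i<j$, \eqref{rel} reads
$t_{ii}\star t_{jj}=(t_{jj}\star t_{ii})\al+(t_{ji}\star t_{ij})\be$, and the last term
takes values in $I$. This gives the second. A PBW monomial of weight zero with a
non-diagonal factor lies in $I$, so the $\la_i(w)$ generate $B_d$. The algebra
presented by \eqref{brel} is spanned by ordered monomials, by induction on total
length. It remains to prove their independence in $B_d$.

Split $\{1,\dots,N\}$ into $d$ large blocks, with $i$ in the $i$-th block. Grade
$\U(\g_N)$ by giving $E_{kl}(a)$ the degree $j-i$ if $k$ is in block $i$ and $l$ is in
block $j$. Let $\n\subset\g_N$ be the part of positive degree. For $i<j\leqslant d$ the
entry $X(w)_{ij}$ has positive degree, so the image of $I$ lies in $\U(\g_N)\n$. The
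symbol of an element of $\U(\g_N)\n$ vanishes on block-diagonal $x$. On such $x$ the
functions $x(w)_{ii}$ are algebraically independent, by Lemma~\ref{lem:ind}(a)
applied to each block. Thus no nontrivial combination of ordered diagonal monomials
lies in $I$.
\end{proof}

The first relation in \eqref{brel} is the defining relation of $Y_1$, so part (i) of
the Main Theorem follows. The copies of $Y_1$ need not commute: in the notation of
Remark~\ref{rem:nocop}, one finds
$[\la_2(p),\la_1(p,q,p)]=\la_2(q,p)-\la_2(p,q)\ne0$.

Let $M$ be a finite-dimensional simple $B_d$-module. The central elements
$\la_i(\one)$ act on it by scalars. So $(Y_d/I)\ot_{B_d}M$ is a weight module whose
highest weight space is $M$. Every proper submodule meets $M$ trivially, hence there
is a unique irreducible quotient $L(M)$, and its highest weight space is again $M$.

Conversely, a finite-dimensional irreducible $Y_d$-module is generated by a weight
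vector, and so is the sum of its weight spaces. A weight space of maximal height is
killed by $I$ and contains a simple $B_d$-module $M$. The module is therefore $L(M)$.
This proves the first assertion of (ii). Set $f_i=t_{i+1,i}(\one)$.

\begin{prop}\label{prop:rankone}
Let $m\geqslant1$. Then $f_i^{\,m}M=0$ in $L(M)$ if and only if \eqref{binom} holds.
\end{prop}

\begin{proof}
Rename the indices $i,i+1$ as $1,2$, put $f=f_i$, and let $v\in M$. If $f^mv\ne0$, then
by irreducibility some PBW monomial sends it to a nonzero vector of $M$. For reasons
of weight, the raising part of this monomial is a product of $m$ factors
$t_{12}(w)$. Thus $f^mv=0$ if and only if $t_{12}^{\star m}(\vp)f^mv=0$ for all
$\vp\in F^{\ot m}$.

Let $T(w)$ and $T(\vp)$ be the parts of $X(w)$ and $X(\vp)$ with all row and column
indices in $\{1,2\}$. For a formal variable $s$, \eqref{cov} gives
\[
\exp(-sf)\,t_{12}\exp(sf)=t_{12}+s(t_{11}-t_{22})-s^2t_{21}=\langle\xi|T|\eta\rangle,
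\]
where $\xi=e_1^*-se_2^*$ and $\eta=se_1+e_2$. Hence
\[
t_{12}^{\star m}(\vp)\exp(sf)\,v=
\exp(sf)\,\langle\xi^{\ot m}|T(\vp)|\eta^{\ot m}\rangle\,v .
\]
On the right we may replace $\vp$ by $\bar\vp$, by \eqref{aver}. Comparing the
components in $M$, we get
\[
\frac1{m!}\,t_{12}^{\star m}(\vp)f^mv=
\sum_{k=0}^m(-1)^k\sum_{\mathbf i,\,\mathbf j}
\langle\mathbf i|T(\bar\vp)|\mathbf j\rangle\,v,
\]
where $\mathbf i,\mathbf j\in\{1,2\}^m$ each contain exactly $k$ twos. By \eqref{aver},
the sum over $\mathbf j$ does not depend on $\mathbf i$, so we may take
$\mathbf i=(2^k,1^{m-k})$ and multiply by $\binom mk$. For this $\mathbf i$ and
$\mathbf j\ne\mathbf i$, the product of the last $m-k$ factors in the matrix entry has
positive weight and kills $v$. The term $\mathbf j=\mathbf i$ equals
$(\la_2^{\star k}\star\la_1^{\star(m-k)})(\bar\vp)v$. As $\bar\vp$ runs over $F^{(m)}$,
the claim follows.
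\end{proof}

We will use the Nagata--Higman theorem \cite{h:cn}: in characteristic zero, an
associative algebra satisfying an identity $a^m=0$ is nilpotent.

\begin{prop}\label{prop:fin}
If all $m_i$ are positive integers and $f_i^{\,m_i}M=0$ for all $i<d$, then $W=L(M)$ is
finite-dimensional.
\end{prop}

\begin{proof}
Filter $W$ by applying the terms of the loop filtration to $M$. Then $\gr W$ is a
$\gl_d(R)$-module generated by $M$. Since the diagonal generators of $Y_d$ preserve
$M$, in $\gr W$ we have
\[
E_{ij}(R)M=0\quad(i<j),\qquad E_{ii}(R_+)M=0,\qquad E_{ii}(\Om)M\subset M,
\qquad f_i^{\,m_i}M=0.
\]
Let $J_i=\{b\in R\mid E_{i+1,i}(b)M=0\}$. Taking commutators with $E_{ii}(c)$ and
$E_{i+1,i+1}(c)$, both of which preserve $M$, shows that $J_i$ is a two-sided ideal.

Fix $a\in R_+$ and $v\in M$, and put $g_k=E_{i+1,i}(a^k)$ for $k\geqslant0$, the powers
being taken in $R$. Then
\[
E_{i,i+1}(a)\,g_{k_1}\cdots g_{k_r}v=
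-2\sum_{p<q}g_{k_p+k_q+1}\prod_{s\ne p,q}g_{k_s}\,v .
\]
So applying $E_{i,i+1}(a)^{m_i-1}$ to $g_0^{m_i}v=0$ gives a nonzero multiple of
$g_{m_i-1}v$; cf.\ \cite{cp:wm}. Thus $a^{m_i}\in J_i$ for all $a\in R_+$. By the
Nagata--Higman theorem, there is $k\geqslant1$ with $R_+^k\subset J_i$ for all $i$.
Iterated commutators now give $E_{ji}(R_+^{kd})M=0$ for all $j>i$. The Lie ideal
$\gl_d(R_+^{kd})$ therefore kills $M$, and hence all of $\gr W$.

So $\gr W$ is generated from $M$ by the strictly lower triangular matrices over the
finite-dimensional algebra $R/R_+^{kd}$. Its weight spaces are therefore
finite-dimensional. The $\sll_d$-module generated by $M$ is finite-dimensional and the
adjoint action of $\sll_d$ is locally finite, so $\sll_d$ acts locally finitely on
$\gr W$. The set of weights is then invariant under the Weyl group and bounded above,
hence finite.
\end{proof}

Conversely, if $L(M)$ is finite-dimensional, the representation theory of $\sll_2$
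shows that the $m_i$ are positive integers and $f_i^{\,m_i}M=0$. Part (ii) now follows
from Propositions~\ref{prop:rankone} and~\ref{prop:fin}. Note that for $m=1$ identity
\eqref{binom} says that $\la_i=\la_{i+1}$ on $M$.

\section{The Drinfeld functor}\label{sec:df}

Write $z(w)$ for the image of $t_{11}(w)$ in $Z$. The defining relations of $Z$ are
$z(\emp)=1$, $z\star z=(z\star z)\al$ and $(z\star z)\be=0$. By \eqref{rel} and
\eqref{cov}, for $d\geqslant2$ the map $t_{ij}\mapsto\de_{ij}z$ identifies $Z$ with the
quotient of $Y_d$ by its off-diagonal generators. In particular, for the loop
filtration, $\gr Z$ is a quotient of the symmetric algebra $\Sr(R/[R,R])$. The next
proposition provides the analogue of twisting by a scalar series.

\begin{prop}\label{prop:coact}
We have $\gr Z=\Sr(R/[R,R])$. There is a homomorphism $\gamma\colon Y_d\to Y_d\ot Z$
such that, for nonempty $w$,
\begin{equation}\label{coact}
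\gamma(t_{ij}(w))=t_{ij}(w)\ot1+\sum_{0<|w'|<|w|}t_{ij}(w')\ot z_{w,w'}+\de_{ij}\ot z(w),
\end{equation}
where $w'$ runs over basis words and the $z_{w,w'}\in Z$ do not depend on $i,j,d$.
\end{prop}

\begin{proof}
Let $\Ac\subset\prod_N\U(\g_N)$ be the $\CC[N]$-span of the sequences
\[
\sum_{i_1,\dots,i_k=1}^NE_{i_1i_{\si(1)}}(a_1)\cdots E_{i_ki_{\si(k)}}(a_k),
\qquad k\geqslant0,\quad\si\in\Sym_k,
\]
filtered by $k$; compare the algebra $A_{0,L}$ of \cite{o:cc} and the quantized
necklace algebra of \cite{s:ha}. Interchanging two adjacent factors changes such a
sequence by $\CC[N]$-multiples of sequences of degree $k-1$. So $\Ac$ is an algebra, and
$\gr\Ac$ is commutative and generated over $\CC[N]$ by the symbols of the $\tr X(u)$,
which depend only on the cyclic class of $u$. Traces of distinct nonempty cyclic basis
words of bounded length in generic matrices are algebraically independent for large
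$N$ \cite{p:it}. Hence $\gr\Ac$ is the symmetric algebra, over $\CC[N]$, of the space
of nonempty cyclic words.

Put $Z'=(\Ac/N\Ac)\ot\Sr(\Om/[\Om,\Om])$. Let $c(a)$ be the class of $a$ in the second
factor, placed in degree zero. The map $(a,u,b)\mapsto(u,ba)$ identifies the part of
$R/[R,R]$ of degree $k\geqslant1$ with the space of cyclic words of length $k$.
Therefore $\gr Z'\cong\Sr(R/[R,R])$.

Now let $N=N_1+N_2$ with $N_1\geqslant d$, and write
$X(a)=\left(\begin{smallmatrix}A(a)&B(a)\\C(a)&D(a)\end{smallmatrix}\right)$
accordingly. On the centralizer of $\sum_{i\leqslant N_1}E_{ii}(\one)$, reduction modulo
the left ideal generated by the entries of the $B(a)$ is a homomorphism to
$\U(\g_{N_1})\ot\U(\g_{N_2})$, the Harish-Chandra projection. The upper left block of
$X(w)$ is a sum, over the ways of cutting $w$ into consecutive pieces, of products of
matrices $A(a)$ and $B(a)D(u)C(b)$. Their entries lie in this centralizer. For
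$u=(u_1,\dots,u_r)$, moving $B(a)$ to the right gives, modulo the left ideal,
\begin{multline*}
B(a)D(u)C(b)\equiv\sum_{p=1}^r\tr D(u_1,\dots,u_{p-1})\cdot
B(au_p)D(u_{p+1},\dots,u_r)C(b)\\
+\tr D(u)\cdot A(ab)-\tr\big(D(u)D(ba)\big).
\end{multline*}
By induction on $r$, the projection of $B(a)D(u)C(b)$ is $-\tr\big(D(u)D(ba)\big)$ plus
terms $A(a')\ot\zeta$ and $1\ot\zeta$, with $\zeta\in\Ac$ of degree at most $r$. Here
$\Ac$ refers to the index $N_2$, and the expression is the same for all $N_1,N_2$.

We obtain a homomorphism $Y_d\to Y_d\ot\Ac$. Reduce it modulo $N$ and compose with the
substitution $E_{ij}(a)\mapsto E_{ij}(a)+\de_{ij}c(a)$ in the first factor, which is a
homomorphism since $c(ab)=c(ba)$. The result is a homomorphism $Y_d\to Y_d\ot Z'$ of the
form \eqref{coact}, with some $z'(w)\in Z'$ in place of $z(w)$. We have $z'(a)=c(a)$.
A piece of length $l$ contributes degree at most $l-1$, so
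\[
z'(a,u,b)=-\tr X(u,ba)+\text{terms of lower degree}.
\]
Applying the trivial representation of $Y_2$ in the first factor yields a filtered
homomorphism $Z\to Z'$, $z(w)\mapsto z'(w)$. The composition of the surjection
$\Sr(R/[R,R])\to\gr Z$ with $\gr Z\to\gr Z'$ is an isomorphism. Hence $Z\cong Z'$, and
both claims follow.
\end{proof}

Let $H_n$ be the algebra generated by the wreath product $\Om^{\ot n}\rtimes\Sym_n$ and
elements $y^{(1)},\dots,y^{(n)}$, with the relations
\[
\si y^{(p)}\si^{-1}=y^{(\si(p))},\qquad[y^{(p)},a^{(q)}]=0,\qquad
[y^{(p)},y^{(q)}]=(y^{(q)}-y^{(p)})s_{pq}\qquad(p\ne q).
\]
Here $a^{(q)}$ is $a\in\Om$ placed in the $q$-th factor and $s_{pq}$ is a transposition.
We set $H_0=\CC$, and filter $H_n$ by the degree in the $y^{(p)}$. For a nonempty word
$w=(a_1,\dots,a_k)$ put
\[
w^{(p)}=a_1^{(p)}\,\hat y^{(p)}\,a_2^{(p)}\cdots\hat y^{(p)}\,a_k^{(p)},\qquad
\hat y^{(p)}=y^{(p)}+\sum_{q\ne p}s_{pq}.
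\]
Let $V=\CC^d$.

\begin{prop}\label{prop:hecke}
The elements $\si\,w_1^{(1)}\cdots w_n^{(n)}$, where $\si\in\Sym_n$ and the $w_p$ are
nonempty basis words, form a basis of $H_n$. For any $H_n$-module $Q$, the formula
\begin{equation}\label{drin}
t_{ij}(w)\mapsto\sum_{p=1}^ne_{ij}^{(p)}\ot w^{(p)},\qquad w\ne\emp,
\end{equation}
defines an action of $Y_d$ on $(V^{\ot n}\ot Q)^{\Sym_n}$.
\end{prop}

\begin{proof}
The relations show that these elements span $H_n$. Let $\La$ be a finite-dimensional
$\Om$-module. Then $\g_N$ acts on the symmetric tensors $v\in(\CC^N\ot\La)^{\ot r}$. Let
$\pi_{pq}$ interchange the $p$-th and $q$-th copies of $\La$, and put
$\theta^{(p)}=N+\sum_{q\ne p}\pi_{pq}$. We claim that
\begin{equation}\label{howe}
X(a_1,\dots,a_k)_{ij}\,v=\sum_{p=1}^re_{ij}^{(p)}\,
a_1^{(p)}\theta^{(p)}a_2^{(p)}\cdots\theta^{(p)}a_k^{(p)}\,v .
\end{equation}
This follows by induction on $k$, multiplying on the left by $E_{il}(a)$ and summing
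over $l$. Indeed, $\sum_le_{il}^{(p)}e_{lj}^{(q)}$ equals $Ne_{ij}^{(p)}$ for $p=q$ and
$e_{ij}^{(p)}P_{(pq)}$ for $p\ne q$, while $P_{(pq)}v=\pi_{pq}v$.

Consider the symmetric tensors with exactly $n$ factors in $V\ot\La$ and the rest in
$\CC^{N-d}\ot\La$. Summed over $r$, they form the space $(V^{\ot n}\ot Q_\La)^{\Sym_n}$,
where $Q_\La=\La^{\ot n}\ot\Sr(\CC^{N-d}\ot\La)$. The operators $s_{pq}=\pi_{pq}$ and
$y^{(p)}=N+\sum_{q>n}\pi_{pq}$ make $Q_\La$ an $H_n$-module, because
$[\pi_{pq},\pi_{p'q}]=(\pi_{p'q}-\pi_{pq})\pi_{pp'}$. By \eqref{howe}, the second
assertion holds for $Q=Q_\La$.

The action on $Q_\La$ factors through $(\End\La)^{\ot n}\ot\U(\gl(\La))$, with
$y^{(p)}\mapsto N+\sum_{s,t}e_{st}^{(p)}\ot E_{ts}$. This algebra acts faithfully when
$N-d\geqslant\dim\La$. Take $\La=(R/R_+^{k+1})^{\oplus n}$. Evaluate the symbols of our
spanning elements of degree at most $k$ at the operator of left multiplication by $y$,
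and apply them to the tensor product of the units of the $n$ summands. The resulting
vectors are independent. This proves the first assertion, and shows that any nonzero
element of $H_n$ acts nontrivially on some $Q_\La$.

A defining relation of $Y_d$, evaluated by \eqref{drin} and multiplied on the right by
the symmetrizer of the diagonal action of $\Sym_n$, is an element of
$\End V^{\ot n}\ot H_n$. It acts as zero on every $V^{\ot n}\ot Q_\La$, so it is zero.
\end{proof}

For a $Z\ot H_n$-module $Q$, the space $(V^{\ot n}\ot Q)^{\Sym_n}$ is a module over
$Y_d\ot Z$. We denote its pullback along $\gamma$ by $\Phi_d(Q)$. We label the
$\sll_d$-weights of $V^{\ot n}$ by the tuples $\mu\in\mathbb Z_{\geqslant0}^d$ with sum $n$.

\begin{prop}\label{prop:equiv}
If $d\geqslant2n+2$, then $\Phi_d$ is an equivalence from the category of
$Z\ot H_n$-modules to the category of those $Y_d$-modules which are sums of
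$\sll_d$-weight spaces for weights of $V^{\ot n}$.
\end{prop}

\begin{proof}
The second category consists of the modules over a quotient $\Sc$ of $Y_d$, in which
$1=\sum_\mu1_\mu$ is the sum of the weight idempotents. For $k\ne l$ we have
$t_{kl}(w)1_\mu=0$ if $\mu_l=0$, and $1_\mu t_{kl}(w)=0$ if $\mu_k=0$. By \eqref{cov}, it
follows that $t_{kk}(w)1_\mu=t_{ll}(w)1_\mu$ if $\mu_k=\mu_l=0$.

Fix $\mu=(1^n,0^{d-n})$ and $\nu=(0^n,1^n,0^{d-2n})$. Since $\mu_{d-1}=\mu_d=0$, the
rule $z(w)\mapsto t_{dd}(w)1_\mu$ defines a homomorphism
$\iota\colon Z\to1_\mu\Sc1_\mu$. We claim that $1_\nu\Sc1_\mu$ is spanned by the elements
\begin{equation}\label{span}
t_{n+\si(1),1}(w_1)\cdots t_{n+\si(n),n}(w_n)\,\iota(\zeta),
\end{equation}
where $\si\in\Sym_n$, the $w_p$ are nonempty basis words, and $\zeta$ runs over a basis
of $Z$. Indeed, modulo monomials of smaller total length, any factor of a monomial may
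be moved to either end. An off-diagonal factor $t_{kl}$ then gives zero unless
$l\leqslant n<k\leqslant2n$. A diagonal factor $t_{kk}$ may be replaced by $t_{dd}$,
because $\mu_k=0$ or $\nu_k=0$. The weight $\nu-\mu$ forces the form \eqref{span}, and
the claim follows by induction on total length.

Identify the weight spaces $\Phi_d(Q)_\mu$ and $\Phi_d(Q)_\nu$ with $Q$ by taking the
coefficients of $e_1\ot\dots\ot e_n$ and $e_{n+1}\ot\dots\ot e_{2n}$. Each element of
$1_\nu\Sc1_\mu$ then acts by an element of $Z\ot H_n$ independent of $Q$. By
\eqref{coact} and \eqref{drin}, $\iota(\zeta)$ acts as $\zeta\ot1$, and \eqref{span}
acts as
\[
\zeta\ot\si\,w_1^{(1)}\cdots w_n^{(n)}+\text{terms of lower degree in }H_n .
\]
By Proposition~\ref{prop:hecke}, these elements form a basis of $Z\ot H_n$. So the map
$1_\nu\Sc1_\mu\to Z\ot H_n$ is bijective.

Left multiplication by $t_{1,n+1}(\one)\cdots t_{n,2n}(\one)$ is a bijection
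$1_\nu\Sc1_\mu\to1_\mu\Sc1_\mu$, with inverse given by
$t_{n+1,1}(\one)\cdots t_{2n,n}(\one)$, and it is compatible with our identifications.
Thus $1_\mu\Sc1_\mu\cong Z\ot H_n$ as algebras, and $1_\mu\Phi_d(Q)\cong Q$ naturally.

A nonzero $\Sc$-module is a sum of finite-dimensional $\sll_d$-modules whose highest
weights are partitions of $n$. Each of these has the weight $\mu$. Hence
$\Sc1_\mu\Sc=\Sc$, so $W\mapsto1_\mu W$ is an equivalence, and $\Phi_d$ is its
quasi-inverse.
\end{proof}

We now prove part (iii), writing $L_d(M)$ to indicate the rank. We first record a
restriction property. Let $D\geqslant d$, and let $M$ be a finite-dimensional simple
$B_D$-module with $\la_j=\la_d$ for $j\geqslant d$. Suppose that
$L_D(M)\cong\Phi_D(Q')$ for a $Z\ot H_n$-module $Q'$, with highest weight labelled by a
tuple supported in $\{1,\dots,d\}$. Then
\begin{equation}\label{restr}
L_d(M)\cong\Phi_d(Q').
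\end{equation}
Indeed, $\Phi_d(Q')$ is the sum $W'$ of the weight spaces with $\mu_j=0$ for $j>d$. A
lowering generator never decreases $\sum_{j>d}\mu_j$, and one not belonging to $Y_d$
either increases it or kills $W'$. So $W'=Y_dM$ by the PBW theorem. Every nonzero weight
vector of $W'$ is sent to a nonzero vector of $M$ by a product of raising generators,
and the raising generators outside $Y_d$ kill $W'$. As $M$ is simple over $B_d$, the
$Y_d$-module $W'$ is irreducible, which proves \eqref{restr}.

Suppose that $L_d(M)$ is finite-dimensional and that $(\la_d\star\la_d)\be$ vanishes on
$M$. Put $n=\sum_i(\la_i(\one)-\la_d(\one))$, choose $D\geqslant\max(d+1,2n+2)$, and set
$\la_j=\la_d$ for $d<j\leqslant D$. The hypothesis gives
$\la_d\star\la_d=(\la_d\star\la_d)\al$ on $M$, so $M$ is a $B_D$-module by (i). The new
identities \eqref{binom} have $m=1$ and hold trivially. By (ii), $L_D(M)$ is
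finite-dimensional. Its highest weight is a partition of $n$ with at most $d-1$ parts,
so all its weights are weights of $(\CC^D)^{\ot n}$. By Proposition~\ref{prop:equiv},
$L_D(M)\cong\Phi_D(Q')$ for a unique simple $Z\ot H_n$-module $Q'$. This module is
finite-dimensional, being isomorphic to a weight space. So $Q'=K\ot Q$ with $K$ and $Q$
simple. The highest weight shows that $((\CC^{d-1})^{\ot n}\ot Q)^{\Sym_n}\ne0$, and
\eqref{restr} gives $L_d(M)\cong\Phi_d(K\ot Q)$.

Conversely, let $K$ and $Q$ be as in (iii), and choose $D$ as above. Then
$\Phi_D(K\ot Q)$ is finite-dimensional and irreducible, hence of the form $L_D(M)$. It
has a weight supported in $\{1,\dots,d-1\}$, so its highest weight is supported there
as well. Therefore $m_j=1$ for $j\geqslant d$, and \eqref{binom} gives $\la_j=\la_d$ on
$M$ for these $j$. Comparing the two relations \eqref{brel} for the indices $d$ and
$d+1$, we find that $(\la_d\star\la_d)\be$ vanishes on $M$. By \eqref{restr},
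$\Phi_d(K\ot Q)\cong L_d(M)$. The $B_d$-module $M$ determines $n$ and $L_D(M)$, and hence
$K$ and $Q$. So the modules in (iii) are pairwise non-isomorphic.

Finally, if $m_{d-1}=1$ then $\la_{d-1}=\la_d$ on $M$, and the same comparison of
relations gives the condition on $\la_d$. If $\Om=\CC$, then $R=\CC[y]$ is commutative,
so $\gr Y_1=\Sr(R)=\gr Z$ by Proposition~\ref{prop:coact}. Thus $Y_1=Z$ and the condition
is vacuous. The Main Theorem is proved.

\end{document}
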